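\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\gap}{\vskip0.1in\noindent}

\begin{document}

\title{\bf On maps that preserve Rajchman measures
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42A63, 42A38; Secondary 43A46, 11B30, 47D06.
\endgraf {\it Key words and phrases}. Rajchman measures, sets of uniqueness and of multiplicity, piecewise affine maps, Wiener's lemma, Freiman's theorem, weak stability, cogenerators.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.5cm}
\begin{center}
\begin{minipage}{13cm}
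{\small {\bf Abstract.} A finite measure is called Rajchman if its Fourier transform vanishes at infinity. Surjective affine maps preserve this property, while many nonlinear maps are known to destroy it.
\gap We determine all Borel maps between Euclidean spaces that send Rajchman measures to Rajchman measures. They are exactly the maps that, outside a set of extended uniqueness, consist of countably many surjective affine pieces. No continuity or smoothness is assumed. The main ingredient is a uniform version of Wiener's lemma. If a measure $\nu$ on $\R^d\times\R$ has a Rajchman first marginal, then $\sup_\xi|\widehat\nu(\xi,n)|$ tends to zero on average if and only if $\nu$ gives no mass to the graph of any affine function.
\gap As an application, we find the exact condition on the boundary spectrum under which weak stability passes from a Hilbert space contraction semigroup to its cogenerator, and the exact condition under which it passes back. This addresses a question of Eisner, Farkas, Nagel and Ser\'eny \cite{EFNS}.}
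\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}
Throughout this article, a measure is a finite positive Borel measure. The Fourier transform of a measure $\mu$ on $\R^d$ is
\[ \widehat\mu(\xi):=\int e(\xi\cdot x)\,d\mu(x),\qquad e(t):=e^{2\pi it}, \]
and $\mu$ is called {\em Rajchman} if $\widehat\mu(\xi)\to0$ as $|\xi|\to\infty$. These measures entered analysis through the uniqueness problem for trigonometric series. Their history is told in the survey of Lyons \cite{Lyons95} and in the book of Kechris and Louveau \cite{KL}.

\gap The Rajchman property depends on the arithmetic of a measure, and is therefore sensitive to changes of variable. An invertible affine map clearly preserves it. Marcinkiewicz and Zygmund \cite{MZ} proved the less obvious fact that sets of uniqueness are also invariant under dilations. Nonlinear maps behave differently. Kaufman \cite{K67} showed that suitable thin sets are carried onto Kronecker sets by generic $C^1$ maps. He later proved that $C^2$ maps with non-vanishing second derivative turn Cantor--Lebesgue measures into measures with power Fourier decay \cite{K84}; see \cite{MS, BB} for extensions to other self-similar measures. Ekstr\"om \cite{Ek} showed that every Borel subset of the line is $C^1$-diffeomorphic to a Salem set. Each of these results concerns a special class of sets or of maps. Writing $\varphi_*\mu$ for the image of $\mu$ under $\varphi$, we consider the general question:
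\begin{equation}\label{question}
\text{\em For which maps $\varphi$ is $\varphi_*\mu$ Rajchman whenever $\mu$ is Rajchman?}
\end{equation}
To our knowledge, no answer has been given even for homeomorphisms of an interval. We answer \eqref{question} for all Borel maps.

\gap The analogous question for absolutely convergent Fourier series was settled by Beurling and Helson \cite{BH} and by Cohen \cite{Cohen}: the admissible maps are affine on the circle, and piecewise affine on general groups. Quantitative forms of the Beurling--Helson theorem appear in \cite{KS, Sanders, Ohrysko}. That theory starts from bounds on the Wiener norms of the functions $e(n\varphi)$. No such bounds are available in \eqref{question}, where the maps need not even be continuous.

\gap A special case of \eqref{question} arises in operator theory. Let $(T(t))_{t\ge0}$ be a strongly continuous contraction semigroup on a complex Hilbert space, with generator $A$. Its {\em cogenerator} is the contraction $V:=(A+1)(A-1)^{-1}$. The semigroup is {\em weakly stable} if $T(t)\to0$ in the weak operator topology, and $V$ is weakly stable if $V^n\to0$ in that topology. Strong stability and almost weak stability are both shared by the semigroup and its cogenerator. Eisner, Farkas, Nagel and Ser\'eny \cite[Section 6]{EFNS} asked what connection there is in the case of weak stability; see also \cite{OB}. For unitary groups, this is question \eqref{question} for the Cayley transform and its inverse.

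\subsection{Definitions on uniqueness}
A Borel set $E\subseteq\R^d$ is a {\em set of extended uniqueness}, or a {\em $U_0$-set}, if $\mu(E)=0$ for every Rajchman measure $\mu$. Countable unions of $U_0$-sets are $U_0$-sets. A measure is {\em carried} by a Borel set if it vanishes on the complement of that set.

\gap Let $\|t\|$ be the distance from $t\in\R$ to the nearest integer. A compact set $F\subseteq\R$ is a {\em Dirichlet set} if
\begin{equation}\label{def-dirichlet}
\sup_{y\in F}\|n_jy\|\longrightarrow0\quad\text{for some sequence of integers } n_j\to\infty.
\end{equation}
Modulo $1$, a Dirichlet set is an $H$-set in the sense of Rajchman, and hence a set of uniqueness for trigonometric series. Every Borel set of uniqueness is a $U_0$-set. Both facts may be found in \cite{KL}.

\gap Finally, a real Borel function $f$ is {\em nowhere affine with respect to $\mu$} if
\begin{equation}\label{def-nowhere}
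\mu\{x: f(x)=a(x)\}=0\quad\text{for every affine function } a:\R^d\to\R.
\end{equation}
Constant functions count as affine.

\subsection{Statement of the main results}
\begin{theorem}\label{mainthm}
Let $X\subseteq\R^d$ be a Borel set, and let $\varphi:X\to\R^m$ be a Borel map. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item For every Rajchman measure $\mu$ carried by $X$, the measure $\varphi_*\mu$ is Rajchman.
\item For every compact $U_0$-set $F\subseteq\R^m$, the set $\varphi^{-1}(F)$ is a $U_0$-set.
\item There is a partition of $X$ into Borel sets $X_0,X_1,X_2,\ldots$, possibly empty, such that $X_0$ is a $U_0$-set and, for each $j\geq1$, the map $\varphi$ agrees on $X_j$ with a surjective affine map $\R^d\to\R^m$.
\end{enumerate}
When $m=1$, it is enough to require {\rm(ii)} for Dirichlet sets $F$.
\end{theorem}

\noindent The substance of the theorem is the necessity of (iii). For $m=1$, the equivalence of (i) and (ii) also follows from Lyons' characterization of Rajchman measures by their null sets \cite{Lyons85}.

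\gap The exceptional set $X_0$ cannot be omitted, and it may be uncountable even for a $C^1$ diffeomorphism. Let $E_\theta\subseteq[0,1]$ be the symmetric Cantor set with ratio of dissection $\theta\in(0,\frac12)$, let $\mu_\theta$ be its natural measure, and put
\[ \varphi_\theta(x):=x+\int_0^x\mu_\theta([0,t])\,dt,\qquad 0\le x\le1. \]
This convex function is affine on each gap of $E_\theta$, and it agrees with any given affine function at no more than two points of $E_\theta$. By the Salem--Zygmund theorem \cite[Chapter III]{KL}, $E_\theta$ is a set of uniqueness if $1/\theta$ is a Pisot number, and $\mu_\theta$ is Rajchman otherwise. Thus $\varphi_\theta$ preserves Rajchman measures exactly when $1/\theta$ is a Pisot number.

\gap Theorem \ref{mainthm} covers maps of the circle, viewed as maps of $[0,1)$; see Lemma \ref{basic-lemma}(d). In particular, a Borel map of the circle must satisfy (iii) if it pulls back closed sets of uniqueness to sets of uniqueness. For that stricter property we obtain only this necessary condition, and not a classification.

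\gap The proof rests on the following statement. For a measure $\nu$ on $\R^d\times\R$, set
\begin{equation}\label{def-M}
M_\nu(n):=\sup_{\xi\in\R^d}|\widehat\nu(\xi,n)|,\qquad n\in\Z.
\end{equation}
The {\em first marginal} of $\nu$ is its image under $(x,y)\mapsto x$.

\begin{theorem}\label{wiener-thm}
Let $\nu$ be a measure on $\R^d\times\R$ whose first marginal is Rajchman. Then
\begin{equation}\label{wiener-limit}
\lim_{N\to\infty}\frac1N\sum_{n=1}^NM_\nu(n)=0
\end{equation}
if and only if $\nu$ vanishes on the graph of every affine function $\R^d\to\R$.
\end{theorem}

\noindent The Rajchman hypothesis cannot be weakened to continuity. If $\nu$ is the lift to the parabola of a continuous probability measure on a Kronecker set, then $\nu$ vanishes on lines but $M_\nu\equiv1$. The averaging cannot be removed either, as one sees from the product of Lebesgue measure on $[0,1]$ with $\mu_{1/3}$.

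\gap To state the application to semigroups, let $\psi:\R\to(0,1)$ be the bijection
\begin{equation}\label{def-psi}
\psi(x):=\frac12+\frac1\pi\arctan(2\pi x),\quad\text{so that}\quad e(\psi(x))=\frac{2\pi ix+1}{2\pi ix-1}.
\end{equation}

\begin{corollary}\label{cogen-cor}
Let $\Sigma\subseteq\R$ be closed. Let $\mathscr C(\Sigma)$ be the class of strongly continuous contraction semigroups on Hilbert spaces whose generators satisfy $\operatorname{spec}(A)\cap i\R\subseteq2\pi i\Sigma$.
\begin{enumerate}[\rm(a)]
\item Every weakly stable member of $\mathscr C(\Sigma)$ has a weakly stable cogenerator if and only if $\Sigma$ is a $U_0$-set. If $\Sigma$ is not a $U_0$-set, then $\mathscr C(\Sigma)$ contains a weakly stable unitary group, on a nonzero space, with $V^{n_j}\to I$ in norm for some $n_j\to\infty$.
\item Every member of $\mathscr C(\Sigma)$ with a weakly stable cogenerator is weakly stable if and only if $\psi(\Sigma)$ is a $U_0$-set. If $\psi(\Sigma)$ is not a $U_0$-set, then $\mathscr C(\Sigma)$ contains a unitary group, on a nonzero space, with $V$ weakly stable and $T(n_j)\to I$ in norm for some $n_j\to\infty$.
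\end{enumerate}
\end{corollary}

\noindent For $\Sigma=\R$, the failure of both implications can already be read off from Kaufman's theorem \cite{K84}, applied to $\psi$ and $\psi^{-1}$. We therefore do not claim the existence of counterexamples as new. The corollary shows that no restriction on the boundary spectrum restores either implication, except one that forces the unitary part to vanish.

\subsection{Proof overview}
The proof of Theorem \ref{mainthm} has three parts.
\begin{itemize}
\item In Section \ref{dirichlet-section} we start from a Rajchman measure and a function $f$ that is nowhere affine with respect to it. We repeatedly reweight the measure in favour of the points where $\|n_jf(x)\|$ is small. Theorem \ref{wiener-thm} supplies integers $n_j$ for which this barely changes the Fourier transform. The limit is a Rajchman measure whose image under $f$ is carried by a Dirichlet set.
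\item It follows that, under (ii), each Rajchman measure charges some affine piece of each coordinate of $\varphi$. A priori these pieces depend on the measure. In Section \ref{countable-section} a selection argument shows that countably many pieces serve all Rajchman measures at once.
\item Sections \ref{wiener-section}--\ref{flat-section} contain the proof of Theorem \ref{wiener-thm}, which is the main step. If \eqref{wiener-limit} fails, the frequencies at which $\widehat\nu$ is large have additive structure. Freiman's theorem then yields a set of positive measure on which many characters are almost constant. The Rajchman hypothesis forces these characters to stay close to a line, and this line determines the slope of an affine graph.
\end{itemize}
Section \ref{layout-section} assembles the parts. Corollary \ref{cogen-cor} is proved in Section \ref{cogen-section}.

\section{Rajchman measures and their restrictions}
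\subsection{Basic properties}
The facts in the next lemma are classical; see \cite{KL, Lyons95}. We include the short proofs.

\begin{lemma}\label{basic-lemma}
In {\rm(a)--(c)}, let $\mu$ be a Rajchman measure on $\R^d$.
\begin{enumerate}[\rm(a)]
\item If $h\in L^1(\mu)$, then $\widehat{h\mu}(\xi)\to0$ as $|\xi|\to\infty$.
\item The image of $\mu$ under a surjective affine map is Rajchman. Moreover, $\mu$ vanishes on every affine hyperplane.
\item If $d=1$, then $\mu$ vanishes on every Dirichlet set.
\item A measure $\sigma$ carried by $[0,1)$ is Rajchman provided that $\widehat\sigma(n)\to0$ along the integers.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) is clear when $h$ is a finite linear combination of characters. Such combinations are dense in $L^1(\mu)$, by the Hahn--Banach theorem and the uniqueness theorem for Fourier transforms. This gives (a). In particular, a Rajchman measure has no atoms.

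If $x\mapsto Lx+b$ is surjective, the transform of the image measure has modulus $|\widehat\mu(L^{\mathsf T}\eta)|$, and $L^{\mathsf T}$ is injective. This gives the first part of (b). The second part follows, because the image of $\mu$ under a nonzero linear functional has no atoms.

If $F$ satisfies \eqref{def-dirichlet}, then $\widehat{\mathbf 1_F\mu}(n_j)\to\mu(F)$. So (c) follows from (a).

In (d), the characters with integer frequencies span a dense subspace of $L^1(\sigma)$. Hence $\widehat{h\sigma}(n)\to0$ along the integers, uniformly for $h$ in any compact subset of $L^1(\sigma)$. Apply this to the functions $h(x)=e(tx)$, $0\le t\le1$.
\end{proof}

\noindent By part (a), a Borel set fails to be a $U_0$-set exactly when it carries a Rajchman probability measure.

\subsection{Layout of proof of Theorem \ref{mainthm}}\label{layout-section}
We use two propositions, proved in Sections \ref{dirichlet-section} and \ref{countable-section} respectively.

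\begin{proposition}\label{dirichlet-prop}
Let $\mu$ be a Rajchman probability measure carried by a Borel set $X\subseteq\R^d$. Let $f:X\to\R$ be Borel and nowhere affine with respect to $\mu$. For every $\tau\in(0,1)$ there are a compact set $K\subseteq X$ and a Rajchman probability measure $\sigma$ carried by $K$ such that $f(K)$ is a Dirichlet set and
\[ \sup_{\xi\in\R^d}|\widehat\sigma(\xi)-\widehat\mu(\xi)|\le\tau. \]
\end{proposition}

\begin{proposition}\label{countable-prop}
Let $X\subseteq\R^d$ and $f:X\to\R$ be Borel. For an affine function $a$, write $X(a):=\{x\in X:f(x)=a(x)\}$. Suppose that every Rajchman probability measure carried by $X$ gives positive mass to some $X(a)$. Then there is a countable family $\mathscr A$ of affine functions such that $X\setminus\bigcup_{a\in\mathscr A}X(a)$ is a $U_0$-set.
\end{proposition}

\noindent Granting these, we prove Theorem \ref{mainthm}.

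\gap {\em (iii) implies (i).} Let $a_j$ be the surjective affine map that agrees with $\varphi$ on $X_j$. If $\mu$ is Rajchman and carried by $X$, then $\mu(X_0)=0$, so
\[ \varphi_*\mu=\sum_{j\ge1}(a_j)_*(\mathbf 1_{X_j}\mu). \]
Each term is Rajchman by Lemma \ref{basic-lemma}(a) and (b). The series converges in total variation, so its sum is Rajchman.

\gap {\em (i) implies (ii).} If $\mu$ is Rajchman, then so are $\mathbf 1_X\mu$ and $\varphi_*(\mathbf 1_X\mu)$. Therefore $\mu(\varphi^{-1}(F))=0$ for every $U_0$-set $F$.

\gap {\em (ii) implies (iii).} Let $f$ be the $i$th coordinate of $\varphi$, and let $F$ be a Dirichlet set. By Lemma \ref{basic-lemma}(b) and (c), the set $\{y\in\R^m:y_i\in F\}$ is a countable union of compact $U_0$-sets. Hence
\begin{equation}\label{pullback}
f^{-1}(F)\text{ is a $U_0$-set for every Dirichlet set } F.
\end{equation}
Suppose that $f$ were nowhere affine with respect to a Rajchman probability measure carried by $X$. Proposition \ref{dirichlet-prop} would give a Rajchman probability measure carried by $K\subseteq f^{-1}(f(K))$, contradicting \eqref{pullback}. Thus Proposition \ref{countable-prop} applies to each coordinate of $\varphi$.

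Taking a common refinement, we obtain a countable Borel partition of $X$ into a $U_0$-set and sets on which $\varphi$ is affine. Consider a piece whose affine map is not surjective. Its image lies in a hyperplane of $\R^m$, which is a countable union of compact $U_0$-sets. By (ii), the piece is a $U_0$-set. Absorbing all such pieces into $X_0$ gives (iii).

When $m=1$, hyperplanes are points, and points are Dirichlet sets. So in this case only Dirichlet sets have been used in (ii). \qed

\section{Dirichlet images under nowhere affine maps}\label{dirichlet-section}
In this section we deduce Proposition \ref{dirichlet-prop} from Theorem \ref{wiener-thm}. Multiplying successively by rapidly oscillating densities is a standard way of building measures with Fourier decay; see for example \cite{K81}. The decay needed at each stage usually comes from an explicit formula for the density. Here it is supplied by Theorem \ref{wiener-thm}.

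\subsection{A single reweighting}
\begin{lemma}\label{step-lemma}
Let $\mu$ be a Rajchman probability measure, and let $f$ be nowhere affine with respect to $\mu$. Given $\eta\in(0,\frac12)$ and $n_0\in\N$, there are an integer $n>n_0$ and a probability measure $\mu'\ll\mu$, carried by $\{x:\|nf(x)\|\le\eta\}$, such that $\sup_\xi|\widehat{\mu'}(\xi)-\widehat\mu(\xi)|\le\eta$.
\end{lemma}

\begin{proof}
Let $\nu$ be the image of $\mu$ under $x\mapsto(x,f(x))$. By \eqref{def-nowhere} and Theorem \ref{wiener-thm}, it satisfies \eqref{wiener-limit}. Choose a smooth $1$-periodic function $g\ge0$ of mean $1$ that vanishes where $\|t\|\ge\eta$. Write $g(t)=\sum_\ell g_\ell e(\ell t)$, so that $g_0=1$ and $\sum_\ell|g_\ell|<\infty$. The measure $\lambda_n:=g(nf)\mu$ obeys
\begin{equation}\label{def-Delta}
|\widehat{\lambda_n}(\xi)-\widehat\mu(\xi)|=\Bigl|\sum_{\ell\ne0}g_\ell\,\widehat\nu(\xi,\ell n)\Bigr|\le\Delta(n):=\sum_{\ell\ne0}|g_\ell|M_\nu(\ell n).
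\end{equation}
The function $M_\nu$ is even. Hence, for each fixed $\ell\neq0$,
\[ \frac1N\sum_{n=1}^NM_\nu(\ell n)\le\frac1N\sum_{n=1}^{|\ell|N}M_\nu(n)\longrightarrow0. \]
Since $M_\nu\le1$, dominated convergence shows that the averages of $\Delta$ tend to zero. We may therefore choose $n>n_0$ with $\Delta(n)\le\eta/2$.

Taking $\xi=0$ in \eqref{def-Delta}, we see that the mass $s$ of $\lambda_n$ satisfies $|s-1|\le\eta/2$. Put $\mu':=\lambda_n/s$. Then $|\widehat{\mu'}-\widehat{\lambda_n}|\le|1-s|\le\eta/2$, and the lemma follows from \eqref{def-Delta}.
\end{proof}

\subsection{Proof of Proposition \ref{dirichlet-prop}}
By Lusin's theorem there is a compact set $K_0\subseteq X$, with $\mu(K_0)\ge1-\tau/4$, on which $f$ is continuous. Let $\mu_0$ be the normalized restriction of $\mu$ to $K_0$. Then $|\widehat{\mu_0}-\widehat\mu|\le\tau/2$.

Every probability measure that is absolutely continuous with respect to $\mu$ is Rajchman, and $f$ is nowhere affine with respect to it. We can therefore apply Lemma \ref{step-lemma} repeatedly, with $\eta_j:=2^{-j-1}\tau$ for $j\geq 1$. This gives integers $n_1<n_2<\cdots$ and Rajchman probability measures $\mu_j\ll\mu_{j-1}$ with $|\widehat{\mu_j}-\widehat{\mu_{j-1}}|\le\eta_j$. The measure $\mu_j$ is carried by the compact set
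\[ K_j:=\{x\in K_{j-1}:\|n_jf(x)\|\le\eta_j\}. \]
Let $\sigma$ be a weak-$*$ limit point of $(\mu_j)$. It is a probability measure carried by $K:=\bigcap_jK_j$. The functions $\widehat{\mu_j}$ vanish at infinity and converge uniformly, necessarily to $\widehat\sigma$. Thus $\sigma$ is Rajchman, and
\[ |\widehat\sigma-\widehat\mu|\le\frac\tau2+\sum_{j\ge1}\eta_j=\tau. \]
Finally, $f(K)$ is compact, and $\|n_jy\|\le\eta_j$ for all $y\in f(K)$ and all $j$. So $f(K)$ is a Dirichlet set. \qed

\section{Countability of the affine pieces}\label{countable-section}
\subsection{A selection principle}
We use the following standard results; see \cite[Theorems 17.25, 18.1, 21.10 and 29.1]{Kechris}. The space $\mathscr P$ of probability measures on $\R^d$ is Polish in the weak topology.

\begin{lemma}\label{selection-lemma}
Let $Y$ be a Polish space.
\begin{enumerate}[\rm(a)]
\item If $G\subseteq Y\times\R^d$ is Borel, then $(a,\mu)\mapsto\mu\{x:(a,x)\in G\}$ is a Borel function on $Y\times\mathscr P$.
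\item Let $W\subseteq Y\times\mathscr P$ be Borel, with projection $\mathscr A\subseteq Y$. There is a universally measurable map $a\mapsto\mu_a$ on $\mathscr A$ with $(a,\mu_a)\in W$. If $\mathscr A$ is uncountable, it contains a homeomorphic copy of the Cantor set.
\end{enumerate}
\end{lemma}

\subsection{Proof of Proposition \ref{countable-prop}}
Let $Y\cong\R^{d+1}$ be the space of affine functions on $\R^d$. The Rajchman probability measures form the Borel set
\[ \bigcap_{p\in\N}\ \bigcup_{q\in\N}\ \bigcap_{\xi\in\mathbb Q^d,\,|\xi|>q}\bigl\{\mu\in\mathscr P:|\widehat\mu(\xi)|\le1/p\bigr\}. \]
By Lemma \ref{selection-lemma}(a), the set
\[ W:=\{(a,\mu)\in Y\times\mathscr P:\mu\text{ is Rajchman and }\mu(X(a))=1\} \]
is Borel. Its projection $\mathscr A$ consists of those $a$ for which $X(a)$ is not a $U_0$-set.

Suppose that $\mathscr A$ is uncountable. By Lemma \ref{selection-lemma}(b), there is a probability measure $\lambda$ without atoms on a compact subset of $\mathscr A$, and we may form
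\[ \mu:=\int\mu_a\,d\lambda(a). \]
This probability measure is carried by $X$, and it is Rajchman by dominated convergence. Fix $b\in Y$. For $a\ne b$, the set $X(a)\cap X(b)$ lies in $\{a=b\}$, which is empty or a hyperplane. So $\mu_a(X(b))=0$ by Lemma \ref{basic-lemma}(b). As $\lambda(\{b\})=0$, we obtain $\mu(X(b))=0$ for every $b$. This contradicts the hypothesis.

Thus $\mathscr A$ is countable, and $X':=X\setminus\bigcup_{a\in\mathscr A}X(a)$ is Borel. A Rajchman probability measure carried by $X'$ would give positive mass to some $X(b)$. Then $b\in\mathscr A$, so that $X(b)$ is disjoint from $X'$, which is impossible. Hence $X'$ is a $U_0$-set. \qed

\section{A uniform version of Wiener's lemma}\label{wiener-section}
It remains to prove Theorem \ref{wiener-thm}. This section reduces it to two propositions.

\subsection{Characters that are almost constant on a set}
We write points of $\R^d\times\R$ as $z=(x,y)$, and integer frequencies as $\gamma=(k,n)\in\Z^d\times\Z$. We call $\pi(\gamma):=n$ the {\em height} of $\gamma$. For a measure $\nu$ and a set $Z$ in $\R^{d+1}$, define
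\begin{align}
\Lambda_c(\nu)&:=\{\gamma\in\Z^{d+1}:|\widehat\nu(\gamma)|\ge c\},\label{def-Lambda}\\
\Gamma(Z,s)&:=\{\gamma\in\Z^{d+1}:\|\gamma\cdot(z-z')\|\le s\text{ for all }z,z'\in Z\}.\label{def-Gamma}
\end{align}
The advantage of the second family of sets is that it behaves well under addition:
\begin{equation}\label{Gamma-sum}
\Gamma(Z,s)\pm\Gamma(Z,s')\subseteq\Gamma(Z,s+s').
\end{equation}
From now on we fix $\varepsilon:=1/40$.

\begin{proposition}\label{Z-prop}
Let $\nu$ be a compactly supported measure on $\R^d\times\R$, of mass at most $1$, with Rajchman first marginal. Suppose that for some $c,\delta>0$,
\begin{equation}\label{many-heights}
\#\bigl(\pi(\Lambda_c(\nu))\cap[1,N]\bigr)\ge\delta N\quad\text{for infinitely many }N.
\end{equation}
Then there are a compact set $Z$ with $\nu(Z)>0$ and a constant $\delta_0>0$ such that
\begin{equation}\label{Z-property}
\#\bigl(\pi(\Gamma(Z,\varepsilon))\cap(-T,T)\bigr)\ge\delta_0T\quad\text{for every }T\in\N.
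\end{equation}
\end{proposition}

\begin{proposition}\label{flat-prop}
Let $\nu$ be a measure on $\R^d\times\R$ with Rajchman first marginal. Suppose that a compact set $Z$ with $\nu(Z)>0$ satisfies \eqref{Z-property} for some $\delta_0>0$. Then $\nu$ gives positive mass to the graph of an affine function.
\end{proposition}

\noindent These are proved in Sections \ref{Z-section} and \ref{flat-section} respectively.

\subsection{Proof of Theorem \ref{wiener-thm}}
We may assume that $\nu$ has mass at most $1$. Suppose first that it gives mass $p>0$ to the graph $y=\alpha\cdot x+\beta$. The numbers $\widehat\nu(-n\alpha,n)$ are the Fourier coefficients of the image of $\nu$ under $(x,y)\mapsto y-\alpha\cdot x \bmod 1$. This image has an atom of mass at least $p$. The classical lemma of Wiener gives
\[ \liminf_{N\to\infty}\frac1N\sum_{n=1}^NM_\nu(n)\ge\lim_{N\to\infty}\frac1N\sum_{n=1}^N|\widehat\nu(-n\alpha,n)|^2\ge p^2, \]
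so \eqref{wiener-limit} fails.

\gap Conversely, suppose that \eqref{wiener-limit} fails. There are then $c,\delta>0$ such that, for infinitely many $N$, at least $\delta N$ integers $n\in[1,N]$ satisfy $M_\nu(n)>3c$. Restrict $\nu$ to a compact set whose complement has mass at most $c$. The restricted measure $\nu'$ has Rajchman first marginal by Lemma \ref{basic-lemma}(a), and $M_{\nu'}(n)>2c$ for the same $n$.

Since $\widehat{\nu'}$ is uniformly continuous, there is $t>0$ such that for each of these $n$ we have $|\widehat{\nu'}(tk,n)|\ge c$ for some $k\in\Z^d$. Let $\nu''$ be the image of $\nu'$ under $(x,y)\mapsto(tx,y)$. It satisfies the hypotheses of Proposition \ref{Z-prop}. By Propositions \ref{Z-prop} and \ref{flat-prop}, it charges an affine graph. The same is then true of $\nu'$, and hence of $\nu$. \qed

\section{Construction of the set $Z$}\label{Z-section}
This section proves Proposition \ref{Z-prop}. The passage from a graph of large frequencies to additive quadruples, and then to a progression, follows the pattern introduced by Gowers \cite{Gowers}. Related arguments were used by Green and Sanders \cite{GS} for idempotent measures. Parseval's identity is not available for a general Rajchman measure, and Lemma \ref{row-lemma} takes its place.

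\subsection{The large spectrum}
Our first lemma is a familiar consequence of the Cauchy--Schwarz inequality.

\begin{lemma}\label{pair-lemma}
Let $\nu$ have mass at most $1$, let $c>0$, and let $B\subseteq\Lambda_c(\nu)$ be finite. Then at least $\frac{c^2}2(\#B)^2$ ordered pairs $(\gamma,\gamma')\in B^2$ satisfy $\gamma-\gamma'\in\Lambda_{c^2/2}(\nu)$.
\end{lemma}

\begin{proof}
Choose unimodular numbers $u_\gamma$ with $u_\gamma\widehat\nu(\gamma)=|\widehat\nu(\gamma)|$. Then
\[ c^2(\#B)^2\le\int\Bigl|\sum_{\gamma\in B}u_\gamma e(\gamma\cdot z)\Bigr|^2d\nu(z)\le\sum_{\gamma,\gamma'\in B}|\widehat\nu(\gamma-\gamma')|. \]
The pairs with $\gamma-\gamma'\notin\Lambda_{c^2/2}(\nu)$ contribute at most $\frac{c^2}2(\#B)^2$ in total. Each other pair contributes at most $1$.
\end{proof}

\begin{lemma}\label{row-lemma}
Let $\nu$ have Rajchman first marginal, and let $c>0$. There is a finite constant $R=R(\nu,c)$ such that $\Lambda_c(\nu)$ has at most $R$ elements of any given height.
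\end{lemma}

\begin{proof}
After rescaling $\nu$ and $c$, we may assume that $\nu$ has mass at most $1$. Since the first marginal is Rajchman, the number $R_0$ of elements of $\Lambda_{c^2/2}(\nu)$ of height zero is finite. Let $B\subseteq\Lambda_c(\nu)$ be a finite set whose elements all have the same height. Their differences have height zero, so Lemma \ref{pair-lemma} gives $\frac{c^2}2(\#B)^2\le R_0\,\#B$. Thus $\#B\le2R_0/c^2$.
\end{proof}

\subsection{The theorems of Balog--Szemer\'edi--Gowers and Freiman}
We use these two results in the following combined form.

\begin{lemma}[{\cite[Chapters 2 and 5]{TV}}]\label{freiman-lemma}
For every $\kappa>0$ there are $r\in\N$ and $C\ge1$ with the following property. Let $B$ be a finite nonempty subset of a torsion-free abelian group, and suppose that $b_1-b_2=b_3-b_4$ has at least $\kappa(\#B)^3$ solutions in $B$. Then there are group elements $\gamma_0,\ldots,\gamma_r$ and positive integers $L_1,\ldots,L_r$ such that the progression
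\[ P:=\{\gamma_0+j_1\gamma_1+\cdots+j_r\gamma_r:\ j_i\in\Z,\ 0\le j_i<L_i\} \]
satisfies $L_1\cdots L_r\le C\,\#B$ and $\#(B\cap P)\ge\#B/C$.
\end{lemma}

\subsection{A set for each $N$}
For the rest of this section, $\nu$, $c$ and $\delta$ are as in Proposition \ref{Z-prop}. We put $c_1:=c^2/2$ and drop $\nu$ from the notation \eqref{def-Lambda}. Let $\mathcal N$ be the infinite set of integers $N$ for which the inequality in \eqref{many-heights} holds.

\begin{lemma}\label{ZN-lemma}
There are $\rho,\delta_1>0$ with the following property. For every $N\in\mathcal N$ there exist a compact set $Z_N\subseteq\operatorname{supp}\nu$ and a set $B_N\subseteq\Lambda_c$, whose elements have distinct heights in $[1,N]$, such that
\begin{equation}\label{ZN-properties}
\nu(Z_N)\ge\rho,\qquad\#B_N\ge\delta_1N,\qquad B_N-B_N\subseteq\Gamma(Z_N,\varepsilon).
\end{equation}
\end{lemma}

\begin{proof}
Choose $B\subseteq\Lambda_c$ with distinct heights in $[1,N]$ and $\#B\ge\delta N$. By Lemma \ref{pair-lemma}, at least $c_1(\#B)^2$ pairs in $B^2$ have their difference in $\Lambda_{c_1}$. These differences have heights in $(-N,N)$. By Lemma \ref{row-lemma}, they take at most $2RN\le2R\,\#B/\delta$ values, where $R=R(\nu,c_1)$. By the Cauchy--Schwarz inequality, $B$ satisfies the hypothesis of Lemma \ref{freiman-lemma} with
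\[ \kappa:=\frac{c_1^2\,\delta}{2R}. \]
Let $P$ be the resulting progression. The constants $r$ and $C$ do not depend on $N$.

Let $Q$ be the set of integer vectors $\mathbf j=(j_1,\ldots,j_r)$ with $0\le j_i<L_i$, and write $\gamma_{\mathbf j}:=\gamma_0+\sum_ij_i\gamma_i$. With $\rho:=c^2/(2C^2)$, we have
\begin{equation}\label{mean-on-P}
\frac1{\#Q}\sum_{\mathbf j\in Q}|\widehat\nu(\gamma_{\mathbf j})|^2\ge\frac{c^2\,\#(B\cap P)}{L_1\cdots L_r}\ge2\rho.
\end{equation}
Expanding the square shows that the left side of \eqref{mean-on-P} is at most
\begin{equation}\label{kernel-integral}
\iint\prod_{i=1}^r\Bigl|\frac1{L_i}\sum_{j=0}^{L_i-1}e\bigl(j\gamma_i\cdot(z-w)\bigr)\Bigr|\,d\nu(z)\,d\nu(w).
\end{equation}
The $i$th factor is bounded by $1$, and also by $(2L_i\|\gamma_i\cdot(z-w)\|)^{-1}$. So the integrand is at most $\rho/2$ unless $z$ belongs to the compact set
\[ Z(w):=\Bigl\{z\in\operatorname{supp}\nu:\|\gamma_i\cdot(z-w)\|\le\frac1{\rho L_i}\text{ for }1\le i\le r\Bigr\}. \]
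Since $\nu$ has mass at most $1$, comparing \eqref{mean-on-P} and \eqref{kernel-integral} gives a point $w$ with $\nu(Z(w))\ge\rho$. Set $Z_N:=Z(w)$. Then
\begin{equation}\label{generators-small}
\|\gamma_i\cdot(z-z')\|\le\frac2{\rho L_i}\qquad\text{for } z,z'\in Z_N\text{ and }1\le i\le r.
\end{equation}

Put $J:=\lceil2r/(\rho\varepsilon)\rceil$, and cut each real interval $[0,L_i)$ into $J$ half-open intervals of equal length. This divides $Q$ into at most $J^r$ cells. For each element of $B\cap P$, fix one $\mathbf j\in Q$ that represents it. Some cell contains the representatives of at least $\#B/(CJ^r)$ elements, and we let $B_N$ consist of those elements. If $\mathbf j,\mathbf j'$ lie in this cell and $z,z'\in Z_N$, then \eqref{generators-small} gives
\[ \|(\gamma_{\mathbf j}-\gamma_{\mathbf j'})\cdot(z-z')\|\le\sum_{i=1}^r\frac{L_i}J\cdot\frac2{\rho L_i}\le\varepsilon. \]
Thus \eqref{ZN-properties} holds with $\delta_1:=\delta/(CJ^r)$.
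\end{proof}

\subsection{Proof of Proposition \ref{Z-prop}}
We now let $N\to\infty$. An element of $B_N-B_N$ of bounded height could escape to infinity in its first $d$ coordinates. A second use of Lemma \ref{pair-lemma} produces enough elements that do not.

\gap Fix $T\in\N$, and let $N\in\mathcal N$ with $N\ge T$. Cover $\{1,\ldots,N\}$ by at most $2N/T$ blocks of $T$ consecutive integers. One block contains the heights of a set $B'\subseteq B_N$ with $\#B'\ge\delta_1T/2$. By Lemma \ref{pair-lemma}, there is $\gamma'\in B'$ such that $\gamma-\gamma'\in\Lambda_{c_1}$ for at least $c_1\#B'$ elements $\gamma\in B'$. These differences have distinct heights. They form a set $S_{N,T}$ with
\begin{equation}\label{def-S}
S_{N,T}\subseteq\Gamma(Z_N,\varepsilon)\cap\{\gamma\in\Lambda_{c_1}:|\pi(\gamma)|<T\},\qquad\#S_{N,T}\ge\delta_0T,
\end{equation}
where $\delta_0:=c_1\delta_1/2$.

\gap Since $\operatorname{supp}\nu$ is compact, there is an infinite set $\mathcal N'\subseteq\mathcal N$ along which $Z_N$ converges to a compact set $Z$ in the Hausdorff metric. This choice does not involve $T$. Every neighbourhood of $Z$ contains $Z_N$ for all large $N\in\mathcal N'$, so $\nu(Z)\ge\rho$.

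For each fixed $T$, the set $\{\gamma\in\Lambda_{c_1}:|\pi(\gamma)|<T\}$ is finite by Lemma \ref{row-lemma}. Hence $S_{N,T}$ equals one and the same set $S_T$ for infinitely many $N\in\mathcal N'$. Any two points of $Z$ are limits of points of $Z_N$ along these $N$. It follows from \eqref{def-S} and continuity that $S_T\subseteq\Gamma(Z,\varepsilon)$. This proves \eqref{Z-property}. \qed

\section{Affine structure of the set $Z$}\label{flat-section}
In this section, $\nu$ and $Z$ are as in Proposition \ref{flat-prop}.

\subsection{A line of frequencies}
\begin{lemma}\label{line-lemma}
There are $\alpha\in\R^d$, a constant $C_0>0$, and frequencies $\gamma(n)\in\Gamma(Z,2\varepsilon)$ such that
\[ |\gamma(n)-n(\alpha,1)|\le C_0\quad\text{for every } n\in\Z. \]
\end{lemma}

\begin{proof}
Let $D:=\pi(\Gamma(Z,\varepsilon))$. If $D+t_1,\ldots,D+t_q$ are pairwise disjoint integer translates of $D$, then \eqref{Z-property} gives $q\delta_0T\le2(T+\max_i|t_i|)$ for all $T$. Hence $q\le2/\delta_0$. Take such a family with $q$ as large as possible, and put $H:=\max_i|t_i|$. For every $n\in\Z$, the set $D+n$ meets some $D+t_i$, so that $n-t_i\in D-D$. By \eqref{Gamma-sum}, we can choose
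\[ \gamma(n)=\bigl(k(n),\,n+h(n)\bigr)\in\Gamma(Z,2\varepsilon),\qquad|h(n)|\le H. \]

For $n,n'\in\Z$, the frequency $\gamma:=\gamma(n+n')-\gamma(n)-\gamma(n')$ lies in $\Gamma(Z,6\varepsilon)$ and satisfies $|\pi(\gamma)|\le3H$. Fix $z_0\in Z$. Since $6\varepsilon<\frac16$,
\[ |\widehat{\mathbf 1_Z\nu}(\gamma)|\ge\int_Z\cos\bigl(2\pi\gamma\cdot(z-z_0)\bigr)\,d\nu(z)\ge\frac{\nu(Z)}2. \]
The first marginal of $\mathbf 1_Z\nu$ is Rajchman by Lemma \ref{basic-lemma}(a). Lemma \ref{row-lemma} therefore leaves only finitely many possibilities for $\gamma$. In particular, there is a constant $C_1$ such that
\begin{equation}\label{quasi-additive}
|k(n+n')-k(n)-k(n')|\le C_1\quad\text{for all }n,n'\in\Z.
\end{equation}

We finish with the usual argument for almost additive maps. By \eqref{quasi-additive},
\[ |2^{-j-1}k(2^{j+1}n)-2^{-j}k(2^jn)|\le2^{-j-1}C_1. \]
So $k^*(n):=\lim_j2^{-j}k(2^jn)$ exists, and $|k^*(n)-k(n)|\le C_1$. Using \eqref{quasi-additive} again, we see that $k^*$ is additive. Thus $k^*(n)=n\alpha$ with $\alpha:=k^*(1)$, and the lemma holds with $C_0:=C_1+H+1$.
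\end{proof}

\subsection{Proof of Proposition \ref{flat-prop}}
Choose a Borel set $Z'\subseteq Z$ with $\nu(Z')>0$ and diameter at most $\varepsilon/C_0$. Fix $z_0\in Z'$. For $z\in Z'$, put $t:=(\alpha,1)\cdot(z-z_0)$. By Lemma \ref{line-lemma},
\[ \|nt\|\le\|\gamma(n)\cdot(z-z_0)\|+C_0|z-z_0|\le3\varepsilon<\tfrac14\quad\text{for every }n\in\Z. \]
Since $\|2s\|=2\|s\|$ whenever $\|s\|\le\frac14$, we get $2^j\|t\|=\|2^jt\|<\frac14$ for all $j\ge0$. Hence $t\in\Z$. Therefore $Z'$ is covered by the countably many affine graphs
\[ y=-\alpha\cdot x+(\alpha,1)\cdot z_0+\ell,\qquad\ell\in\Z, \]
and one of them has positive $\nu$-measure. This proves Proposition \ref{flat-prop}, and completes the proofs of Theorems \ref{wiener-thm} and \ref{mainthm}. \qed

\section{Semigroups and their cogenerators}\label{cogen-section}
\subsection{Reduction to the unitary part}
The next lemma combines the canonical decomposition of a contraction with the weak stability of its completely non-unitary part.

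\begin{lemma}[{\cite{Foguel}, \cite[Sections II.6 and III.8--9]{SNF}}]\label{foguel-lemma}
Let $(T(t))$ be a strongly continuous contraction semigroup on a Hilbert space $\mathcal H$, with cogenerator $V$. There is an orthogonal decomposition $\mathcal H=\mathcal H_u\oplus\mathcal H_0$ that reduces both the semigroup and $V$. On $\mathcal H_u$ both are unitary, and on $\mathcal H_0$ both are weakly stable.
\end{lemma}

\noindent Suppose that the semigroup belongs to $\mathscr C(\Sigma)$. By the spectral theorem and \eqref{def-psi}, each $v\in\mathcal H_u$ has a spectral measure $\mu_v$, carried by $\Sigma$, such that
\begin{equation}\label{spectral}
\langle T(t)v,v\rangle=\widehat{\mu_v}(t),\qquad\langle V^nv,v\rangle=\widehat{\psi_*\mu_v}(n).
\end{equation}

\subsection{Proof of Corollary \ref{cogen-cor}}
Suppose that $\Sigma$ is a $U_0$-set and the semigroup is weakly stable. By \eqref{spectral}, each $\mu_v$ is Rajchman, and hence zero. Thus $\mathcal H_u=\{0\}$, and $V$ is weakly stable by Lemma \ref{foguel-lemma}.

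Suppose instead that $\psi(\Sigma)$ is a $U_0$-set and $V$ is weakly stable. By \eqref{spectral} and Lemma \ref{basic-lemma}(d), each $\psi_*\mu_v$ is Rajchman, and hence zero. Again $\mathcal H_u=\{0\}$, so the semigroup is weakly stable.

\gap For the converse statements, note that $\psi$ and $\psi^{-1}$ are real analytic and not affine. Each agrees with a given affine function on an at most countable set. Both are therefore nowhere affine with respect to every Rajchman measure on their domains.

If $\Sigma$ is not a $U_0$-set, apply Proposition \ref{dirichlet-prop} with $X=\Sigma$ and $f=\psi$. On $L^2(\sigma)$, let $T(t)$ be multiplication by $e(tx)$. This unitary group belongs to $\mathscr C(\Sigma)$, and it is weakly stable by Lemma \ref{basic-lemma}(a). Its cogenerator is multiplication by $e(\psi(x))$. Since $\psi(K)$ is a Dirichlet set, $V^{n_j}\to I$ in norm for some $n_j\to\infty$.

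If $\psi(\Sigma)$ is not a $U_0$-set, apply Proposition \ref{dirichlet-prop} with $X=\psi(\Sigma)$ and $f=\psi^{-1}$. On $L^2(\sigma)$, let $T(t)$ be multiplication by $e(t\psi^{-1}(x))$. This group belongs to $\mathscr C(\Sigma)$. Its cogenerator is multiplication by $e(x)$, which is weakly stable. Since $\psi^{-1}(K)$ is a Dirichlet set, $T(n_j)\to I$ in norm for some $n_j\to\infty$. \qed

\end{document}
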